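# Incompressibility of the leaves of foliation germs in dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín and Mattei proved that the leaves of a generic germ of holomorphic foliation of $(\mathbb C^2,0)$ are $\pi_1$-injective in the complement of the separatrices. We study this property for codimension one foliations of $(\mathbb C^n,0)$, $n\ge3$. For germs whose reduction has only hyperbolic corners, it always holds when $n\ge4$. When $n=3$ it can fail in every small neighbourhood, for an open dense set of residues, and we characterize it in the aspherical and homogeneous cases. Without hyperbolicity it fails in every dimension $n\ge 3$.

**Contents**

- Introduction
- 1. Homological incompressibility
- 2. Assembling slabs of leaves
- 3. Reduction of the Main Theorem to the existence of a gauge
- 4. Construction of an adapted gauge
- 5. Homogeneous foliations in dimension three

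## Introduction

Let $\mathcal F$ be a germ of codimension one holomorphic foliation at the origin of $\mathbb C^n$, given by an integrable form $\omega$ whose zero set has codimension at least two. Let $S=\{f=0\}$ be an invariant hypersurface, with $f$ reduced. We call $\mathcal F$ **incompressible in** a neighbourhood $V$ of $0$ if $\pi_1(L)\to\pi_1(V\setminus S)$ is injective for every leaf $L$ of $\mathcal F|_{V\setminus S}$.

If $f$ is a first integral and $V$ is a Milnor tube, the fibration theorem [Mi] gives, in every dimension, an exact sequence
$$1\to\pi_1(L)\to\pi_1(V\setminus S)\to\mathbb Z\to0 .$$
For $n=2$, Marín and Mattei [MM1] showed that injectivity survives without a first integral, for non-dicritical germs whose reduction has no saddle-node and no non-linearizable irrational saddle. Their theorem underlies the topological classification of plane germs [MMS]. It has been extended in dimension two by the same authors [MM2] and by Teyssier [Te], who also found compressible examples with saddle-nodes. The proofs rely on trees, and we know of no corresponding result for $n\ge3$. This paper treats that case.

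Consider a composition $\pi:Y\to(\mathbb C^n,0)$ of blow-ups with smooth centres such that:

**(a)** $\pi$ is an isomorphism outside $S$, the divisor $D=\pi^{-1}(S)$ has simple normal crossings, and the pull-back of the maximal ideal is invertible.

Then $K=\pi^{-1}(0)$ is the union of the compact components $D_1,\dots,D_s$ of $D$. We say that $\mathcal F$ is **of hyperbolic type** if $\pi$ can be chosen so that, in addition:

**(b)** at each point of $K$ there are coordinates in which $D=\{x_1\cdots x_\tau=0\}$ and $\pi^*\mathcal F$ is given by $\sum_{j\le\tau}\Lambda_j\,dx_j/x_j$, with $\Lambda_j\ne0$ and $\Lambda_j/\Lambda_k\notin\mathbb R$ for $j\ne k$.

Write $D_j^\circ=D_j\setminus\bigcup_{k\ne j}D_k$, denote the Euler characteristic by $\mathrm{Eu}$, and put
$$\mu=\sum_{j=1}^s|\mathrm{Eu}(D_j^\circ)| .$$

**Main Theorem.** *Let $\mathcal F$ be of hyperbolic type, with $n\ge3$, and let $B$ be a small ball. Then $\mathcal F$ is defined by a closed meromorphic form $\theta$ with simple poles along $S$. Let $\mathrm{per}:\pi_1(B\setminus S)\to\mathbb C$ be its period homomorphism. There is a fundamental system $(U_r)_{r\le r_1}$ of neighbourhoods of $0$ such that the inclusions $U_r\setminus S\subset B\setminus S$ are homotopy equivalences and every leaf $L$ of $\mathcal F|_{U_r\setminus S}$ has the following properties.*

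1. *The image of $\pi_1(L)$ is $\ker(\mathrm{per})$. The map $\pi_k(L)\to\pi_k(U_r\setminus S)$ is injective for $1\le k\le n-3$ and surjective for $2\le k\le n-2$. In particular, for $n\ge4$ the sequence*
$$1\to\pi_1(L)\to\pi_1(U_r\setminus S)\xrightarrow{\ \mathrm{per}\ }\mathbb C$$
*is exact.*
2. *If $\mu=0$, these maps are injective for all $k\ge1$.*
3. *If $\mu>0$ and $B\setminus S$ is aspherical, then for every $b<r$ there is a map $\mathbb S^{n-2}\to L\cap U_b$ which is null-homotopic in $U_b\setminus S$ but not in $L$.*

Assertion (3) does not depend on the shape of the neighbourhoods. If $U_b\subset V\subset U_{r_1}$, the sphere it provides for $r=r_1$ is null-homotopic in $V\setminus S$ and not in its leaf in $V$. Thus, for $n=3$ and aspherical complement, $\mathcal F$ is incompressible in some small neighbourhood if and only if $\mu=0$.

**Corollary.** *For $\lambda$ in an open dense subset of $\mathbb C^5$, the foliation of $(\mathbb C^3,0)$ defined by*
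$$\lambda_1\frac{dx}x+\lambda_2\frac{dy}y+\lambda_3\frac{dz}z+\lambda_4\frac{d(x-z)}{x-z}+\lambda_5\frac{d(y-z)}{y-z}\tag{1}$$
*is incompressible in no sufficiently small neighbourhood of $0$. For every $n\ge3$ the same holds for some non-dicritical germ on $(\mathbb C^n,0)$ whose reduction has only linear singularities and no node.*

Asphericity cannot be dropped from (3). For homogeneous foliations of $\mathbb C^3$ we prove that incompressibility is equivalent to a condition on the Bieri–Neumann–Strebel–Renz invariant $\Sigma^2$ (Theorem 5.1.1). We do not decide the three-dimensional case when the foliation is not homogeneous, $\mu>0$ and the complement is not aspherical.

For logarithmic foliations, hyperbolic or not, one statement holds in all dimensions: in the universal covering, the homology of the leaves injects in degree $n-1$ (Theorem 2.2.1). For $n=2$ this is incompressibility. The obstruction in (3) lies in degree $n-2$, and so it affects the fundamental group exactly when $n=3$.

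The method comes from [MM1]. We glue blocks along incompressible walls by a theorem of Van Kampen type, and we analyse the smooth parts and the corners of the divisor separately. Here the walls are leaves, and Morse theory along the leaves replaces the combinatorics of trees.

Several other ideas have antecedents. Connectedness of the fibres of Liouvillian germs was studied by Paul [Pa]. Lefschetz theorems for leaves on projective manifolds are due to Simpson [Sim] and Rodríguez-Guzmán [RG]. That hyperbolicity forces a foliation to be logarithmic in dimension at least three goes back to Cerveau and Mattei [CM]. The use of middle-dimensional critical points of a holomorphic form appears in [DPS] and [KP]. The failure in example (1) is a foliated form of Stallings' phenomenon [St] for a product of two free groups.

Chapter 1 contains two topological tools, and Chapter 2 applies them to prove the theorem in degree $n-1$. Chapter 3 derives the Main Theorem from the existence of an adapted gauge (Theorem 3.2.1), which is constructed in Chapter 4. Chapter 5 treats the homogeneous case.

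## 1. Homological incompressibility

### 1.1. Definition and Runge pairs

**Definition 1.1.1.** A subset $A$ of a space $A'$ is **$m$-incompressible** in $A'$ if $H_m(A;\mathbb Z)\to H_m(A';\mathbb Z)$ is injective.

This relation is transitive.

**Lemma 1.1.2.** *Let $\Omega$ be a Stein manifold of dimension $m$, possibly disconnected, and let $\varphi$ be a continuous plurisubharmonic function on $\Omega$. Then every set $\{\varphi<t\}$ is $m$-incompressible in $\Omega$.*

*Proof.* Holomorphic and plurisubharmonic hulls coincide in a Stein manifold, so $\Omega'=\{\varphi<t\}$ is Stein and Runge in $\Omega$. By the theorem of Andreotti and Narasimhan [AN], such a pair satisfies $H_k(\Omega,\Omega';\mathbb Z)=0$ for $k>m$. ∎

### 1.2. Gluing along incompressible walls

**Theorem 1.2.1.** *Let $Q$ be a manifold, $\varphi:Q\to\mathbb R$ a submersion, and $\ell>0$. Put $T_k=\varphi^{-1}(k\ell)$ and $Q_k=\varphi^{-1}([k\ell,(k+1)\ell])$. If $T_k$ and $T_{k+1}$ are $m$-incompressible in $Q_k$ for every $k\in\mathbb Z$, then $T_0$ is $m$-incompressible in $Q$.*

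*Proof.* Let $A$ be a finite union of consecutive blocks, $A'$ an adjacent block, and $T=A\cap A'$. The wall $T$ has a bicollar, so the Mayer–Vietoris sequence applies. A class of $H_m(A)$ that vanishes in $A\cup A'$ comes from a class of $H_m(T)$ that vanishes in $A'$. The latter class is zero by hypothesis. Hence $A$ is $m$-incompressible in $A\cup A'$.

Start from $T_0\subset Q_0$ and add blocks one at a time. Every chain meets only finitely many blocks, and the result follows. ∎

## 2. Assembling slabs of leaves

In this chapter $n\ge2$ and $\pi$ satisfies (a). We assume that $\mathcal F$ is defined by a closed meromorphic form $\theta$ whose pull-back is logarithmic along $D$, with residue $\Lambda_j\neq0$ along each $D_j$, $j\le s$. We identify $Y\setminus D$ with its image under $\pi$.

### 2.1. Logarithmic fields and gauges

A **logarithmic field** is a $C^\infty$ section of the bundle $\Theta=T_Y(-\log D)$, regarded as a real vector field. Its flow preserves $D$.

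Put $\rho=\log\|\pi\|$. By (a), locally $\rho=\sum m_j\log|x_j|+(\text{smooth})$, where $m_j>0$ for compact components and $m_j=0$ for the others. A **gauge** is a function $\sigma=\rho+u$ with $u$ smooth on $Y$. Both $\theta$ and $d\sigma$ are smooth fibrewise linear forms on $\Theta$. At a point of $D_j=\{x_j=0\}$ they satisfy
$$\theta(a\,x_j\partial_{x_j})=\Lambda_ja,\qquad d\sigma(a\,x_j\partial_{x_j})=m_j\operatorname{Re}a\qquad(a\in\mathbb C).\tag{2}$$

Fix a gauge $\sigma$, and a number $e$ with $|e|=1$ and $\operatorname{Re}(\Lambda_j/e)\ne0$ for all $j\le s$.

**Lemma 2.1.1.** *If $r_0$ is small enough, there are logarithmic fields $\zeta,\nu,\xi$ on $\{\rho\le r_0\}$ such that*
$$\theta(\zeta)=1;\qquad d\rho(\nu)<-1,\ \ d\sigma(\nu)<-1;\qquad d\rho(\xi)=0,\ \ \operatorname{Im}(\theta(\xi)/e)=1 .$$

*Proof.* By (2), each system has a solution at each point of $K$, and its equations involve independent linear forms. It therefore has a smooth solution near that point. The conditions are convex, so a partition of unity glues these solutions near the compact set $K$. ∎

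Let $B$ be the ball $\{\rho<r_0\}$, let $X=B\setminus S$, and let $\widetilde X$ be its universal covering. Functions and fields are lifted to $\widetilde X$ without change of notation. Write $\theta=d\Phi$ on $\widetilde X$ and put
$$\mathcal L_c=\Phi^{-1}(c).$$
Since $\theta(\zeta)=1$, the map $\Phi$ is a submersion. The components of its fibres are the lifted leaves.

The flow of $\nu$ preserves the sets $\{\rho<r\}$ and $\{\sigma<r\}$ contained in $B$, and pushes every compact subset of $X$ into each of them. Their intersections with $X$ are therefore homotopy equivalent to $X$ by inclusion.

For $a\in\mathbb C$, let $\psi_a$ be the time-one map of the field $a\zeta$. There is a constant $C$ such that, as long as the orbit stays in $\widetilde X$,
$$\Phi\circ\psi_a=\Phi+a,\qquad|\rho\circ\psi_a-\rho|\le C|a|,\qquad|\sigma\circ\psi_a-\sigma|\le C|a|.\tag{3}$$

### 2.2. Incompressibility in top degree

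**Theorem 2.2.1.** *For all $r<r_0$ and $c\in\mathbb C$, the set $\mathcal L_c\cap\{\rho<r\}$ is $(n-1)$-incompressible in $\widetilde X$.*

*Proof.* Put $\widetilde X_r=\widetilde X\cap\{\rho<r\}$ and $Q=\Phi^{-1}(c+\mathbb Re)\cap\widetilde X_r$. The flow of $\xi$ preserves $\rho$ and $D$, so it is complete on $\widetilde X_r$. It increases $\operatorname{Im}((\Phi-c)/e)$ at unit speed. Thus $\widetilde X_r\simeq Q\times\mathbb R$, and $Q\subset\widetilde X$ is a homotopy equivalence.

Choose $\ell>0$ with $r+C\ell<r_0$, and cut $Q$ into slabs $Q_k$ by the submersion $\varphi=(\Phi-c)/e$. Let $T=\mathcal L_{c'}\cap\{\rho<r\}$ be one of the two walls of $Q_k$. By (3), the formula
$$p\mapsto\psi_{c'-\Phi(p)}(p)$$
defines a continuous map $Q_k\to\mathcal L_{c'}$ whose restriction to $T$ is the inclusion.

A covering of a Stein manifold is Stein [Ste], so $\mathcal L_{c'}$ is a Stein manifold of dimension $n-1$. Lemma 1.1.2, applied to the function $\|z\|^2$, shows that $T$ is $(n-1)$-incompressible in $\mathcal L_{c'}$. It is then $(n-1)$-incompressible in $Q_k$, and Theorem 1.2.1 concludes the proof. ∎

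For $n=2$, the lifted leaves are thus open surfaces with $H_1=0$, hence simply connected. This recovers the logarithmic case of [MM1], in round balls.

### 2.3. Examples

Take $\theta=\sum\lambda_i\,df_i/f_i$, with $f=\prod f_i$, and any $\pi$ satisfying (a). The residue along $D_j$ is $\sum_i\lambda_i\operatorname{ord}_{D_j}f_i$. If these residues are non-zero, the holomorphic part of $\pi^*\theta$ can be absorbed locally into one coordinate. Suppose that any two components meeting on $K$ have non-proportional vectors $(\operatorname{ord}_{D_j}f_i)_i$. Then (b) holds for $\lambda$ in an open dense set.

**Example 1.** Let $S$ be the cone over a simple normal crossing divisor of $\mathbb P^{n-1}$ with at least two components. The blow-up of the origin satisfies the condition above.

**Example 2.** Let $S$ be an arrangement of hyperplanes whose intersection is $\{0\}$. Blow up the origin, then the strict transforms of all intersections of hyperplanes, in order of increasing dimension. The components of $D$ correspond to these intersections, and their vectors are distinct and have entries $0$ or $1$. The condition is again satisfied. There is one compact component, and $D_1^\circ$ is the complement $M$ of the projective arrangement.

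For the five planes of (1), the coordinates $(z,x/z,y/z)$ give
$$\mathbb C^3\setminus S\simeq\mathbb C^*\times M,\qquad M=(\mathbb C\setminus\{0,1\})^2 .$$
The complement is aspherical and $\mu=1$.

*Proof of the Corollary, assuming the Main Theorem.* The first statement follows from Example 2 and assertion (3).

For the second, choose $\lambda$ in the open dense set with all $\operatorname{Re}\lambda_i>0$, and regard (1) as a form on $\mathbb C^3\times\mathbb C^{n-3}$. The residue along any divisor lying over $S\times\mathbb C^{n-3}$ has positive real part. The foliation is therefore non-dicritical, and its reduction has only linear singularities and no node.

Let $V\subset U_{r_1}\times\mathbb C^{n-3}$ be a neighbourhood of $0$. It contains some $U_b\times\{0\}$. The loop given by (3) for $r=r_1$ is null-homotopic in $V\setminus(S\times\mathbb C^{n-3})$. A null-homotopy in its leaf would project to a null-homotopy in $L$, which does not exist. ∎

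## 3. Reduction of the Main Theorem to the existence of a gauge

From now on $n\ge3$ and $\mathcal F$ is of hyperbolic type.

### 3.1. A closed defining form

**Proposition 3.1.1.** *There is a unit $h$ such that $\theta=\omega/(fh)$ is closed. The form $\pi^*\theta$ is logarithmic along $D$, with non-zero constant residues. The residues along two components that meet on $K$ have non-real ratio.*

*Proof.* **Step 1: the form $\theta_0=\pi^*(\omega/f)$ is a nowhere vanishing logarithmic form.** The local models of (b) span a line subbundle of $\Omega^1_Y(\log D)$. The residue trivializes this bundle on each component of $D$. The form $\theta_0$ is a meromorphic section of it, and its divisor $A$ is $\pi$-exceptional, because $f$ is reduced and $\omega$ has no divisorial zeros.

Every curve contracted by $\pi$ lies in $D$, so $A$ has degree zero on it. An exceptional divisor with this property is zero, by the negativity lemma [KM, Lemma 3.39].

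**Step 2: an integrating factor near the corners.** Let $K'$ be the set of points of $K$ lying on at least two components of $D$. At $p\in K'$, condition (b) gives a germ of unit $h_p$ with $h_p(p)=1$ and $\theta_0/h_p$ closed.

This germ is unique. Indeed, the quotient of two such units is a holomorphic first integral. It is killed by $\Lambda_2x_1\partial_{x_1}-\Lambda_1x_2\partial_{x_2}$, so it does not depend on $x_1,x_2$. The other tangent fields then show that it is constant.

Along a compact component, the residues of $\theta_0$ and of $\theta_0/h_p$ are both constant. Hence $h_p=1$ on $K$ near $p$. By uniqueness, the germs $h_p$ glue to a unit $h$ on a neighbourhood of $K'$.

The non-compact components of $D$ meet $K$ inside $K'$. Therefore $h$ descends to a neighbourhood of $(S\setminus\{0\})\cap B$, for a small ball $B$.

**Step 3: extension to the origin.** We may suppose that $f$ is a Weierstrass polynomial of degree $d$ in $z_n$. Write $z=(z',z_n)$, and choose $\varepsilon$ and then $\varepsilon'$ small. On the set $\{\varepsilon<\|z'\|<2\varepsilon,\ |f|<\varepsilon'\}$, division gives
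$$h=\sum_{k<d}a_k(z',f)\,z_n^k ,$$
where the $a_k$ are holomorphic on the product of a shell and a disc.

Since $n-1\ge2$, Hartogs' theorem extends the $a_k$ across $\{\|z'\|\le\varepsilon\}$. So $h$ extends to a neighbourhood of $0$, and so does $1/h$. By analytic continuation, $h$ is a unit and $\omega/(fh)$ is closed. The assertions on the residues follow from Step 1 and (b). ∎

The results of Chapter 2 now apply to $\theta$.

### 3.2. Adapted gauges

**Theorem 3.2.1 (existence of an adapted gauge).** *There is a gauge $\sigma$, equal to $\rho$ near the non-compact components of $D$, with the following property. Near $K$, the restriction of $d\sigma$ to the subbundle $\ker\theta\subset\Theta$ vanishes exactly along $\mu$ disjoint discs $P_1,\dots,P_\mu$.*

*Each $P_i$ crosses some $D_j^\circ$, $j\le s$. In local coordinates $(x,y)\in\mathbb C\times\mathbb C^{n-1}$ with $\theta=\Lambda_j\,dx/x$, it is the graph of a smooth map $y(x)$. For $x\neq0$, the restriction of $\sigma$ to the plaque $\{x=\mathrm{const}\}$ has at $y(x)$ a non-degenerate critical point of index $n-1$.*

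We admit this theorem until Chapter 4. Fix such a gauge, and take $r_0$ so small that the theorem and Lemma 2.1.1 hold on $\{\rho\le r_0\}$. The function $\sigma$ descends to $B\setminus\{0\}$, and we put
$$U_r=\{\sigma<r\}\cup\{0\}.$$
Since $\sigma-\rho$ is bounded, these sets form a fundamental system of neighbourhoods of $0$. By §2.1, the inclusions $U_r\setminus S\subset X$ are homotopy equivalences.

Choose a smooth Hermitian metric on $\Theta$, and let $Z$ be minus the gradient of $\sigma$ in $\ker\theta$. It is a logarithmic field with
$$\theta(Z)=0,\qquad d\sigma(Z)=-\|Z\|^2 .$$
Its forward flow is complete on each $U_r\setminus S$. Let $W^+$ (resp. $W^-$) be the set of points of $X$ whose forward (resp. backward) orbit remains in a compact subset of $\pi^{-1}(B)\setminus K$.

**Lemma 3.2.2.** *Each of $W^\pm$ lies in a countable union of submanifolds of real codimension $n-1$ in $X$. Its intersection with any leaf lies in a countable union of submanifolds of real dimension $n-1$. If $\mu=0$, both sets are empty.*

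*Proof.* The function $\sigma$ is constant on the limit set of such an orbit, so $\|Z\|=0$ there. The limit set is connected, hence contained in a single $P_i$. The orbit eventually stays in the chart of Theorem 3.2.1, where $x$ is constant along it. It therefore converges to the point $(x,y(x))$.

In this chart, $Z$ is a smooth family of fields on the plaques, each having a hyperbolic zero with stable and unstable manifolds of dimension $n-1$. The sets $W^\pm$ are covered by countably many flow translates of these families of local manifolds. ∎

### 3.3. Proof of the Main Theorem

Write $\widetilde U_r=\widetilde X\cap\{\sigma<r\}$ and $\mathcal L_c(r)=\mathcal L_c\cap\widetilde U_r$. We also denote by $W^\pm$ the preimages of these sets in $\widetilde X$.

**Step 1: connectivity.** We show that the pair $(\widetilde U_r,\mathcal L_c(r))$ is $(n-2)$-connected, and that it is $k$-connected for all $k$ if $\mu=0$.

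Let $\gamma:(\mathbb D^k,\partial\mathbb D^k)\to(\widetilde U_r,\mathcal L_c(r))$, with $k\le n-2$ or $\mu=0$. Choose $A>\max|\Phi\circ\gamma-c|$ and put $b=r-CA$. The points whose forward orbit enters $\{\sigma<b\}$ form an open set $\Omega$, which contains the complement of $W^+$.

By Lemma 3.2.2 and general position, a small perturbation of $\gamma|_{\partial\mathbb D^k}$ inside $\mathcal L_c(r)$ takes values in $\Omega$. A further small perturbation, relative to the boundary, puts the whole disc in $\Omega$. By compactness, the flow of $Z$ then pushes the disc into $\{\sigma<b\}$. This flow does not change $\Phi$, so the boundary stays in $\mathcal L_c(r)$.

Now apply the homotopy
$$(t,p)\mapsto\psi_{t(c-\Phi(p))}(p),\qquad0\le t\le1 .$$
By (3) it stays in $\widetilde U_r$, fixes the boundary, and ends in $\mathcal L_c(r)$. This proves the claim.

**Step 2: assertions (1) and (2).** Since $n\ge3$, Step 1 shows that $\mathcal L_c(r)$ is non-empty and connected. A deck transformation $g$ sends $\mathcal L_c$ to $\mathcal L_{c+\mathrm{per}(g)}$. Hence each leaf $L$ of $\mathcal F|_{U_r\setminus S}$ is the quotient of some $\mathcal L_c(r)$ by $\ker(\mathrm{per})$, and
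$$1\to\pi_1(\mathcal L_c(r))\to\pi_1(L)\to\ker(\mathrm{per})\to1\tag{4}$$
is exact. As $\widetilde U_r$ is simply connected, assertions (1) and (2) follow from Step 1 and the homotopy sequence of the pair.

**Step 3: every fibre has critical points at a controlled level.** Suppose $\mu>0$, and let $P_1$ cross $D_j^\circ$. On a component $\widetilde P$ of the preimage of $P_1\setminus K$ we have
$$\Phi=\Lambda_j\log x+c_0,\qquad\sigma=m_j\operatorname{Re}\log x+O(1),$$
and $\log x$ ranges over a set containing a left half-plane.

Let $D_k$ be another component meeting $D_j$, and let $g$ be a meridian of $D_k$. Then $g^l\widetilde P$ meets $\mathcal L_c$ at the point where
$$\log x=(c-c_0-2\pi il\Lambda_k)/\Lambda_j ,$$
provided the real part of this number is negative enough. As $l$ runs over $\mathbb Z$, these real parts form an arithmetic progression with non-zero difference $2\pi\operatorname{Im}(\Lambda_k/\Lambda_j)$.

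So there is a constant $C'$ such that, for all $c$ and all small $r$, the function $\sigma|_{\mathcal L_c}$ has a critical point $q$ with
$$r<a:=\sigma(q)<r+C'.$$
Let $u_0=\max|\sigma-\rho|$, and require $r_1+C'+3u_0+1<r_0$. Put $B'=\{\rho<a+u_0+1\}$ and $a'=a+2u_0+1$. For $r\le r_1$ we have
$$\{\sigma\le a\}\subset B'\subset\{\sigma<a'\},\qquad\{\sigma\le a'\}\subset B .$$

**Step 4: assertion (3).** In a Morse chart of $\mathcal L_c$ at $q$, take a small descending disc and a small ascending disc, both of dimension $n-1$. Their boundaries have dimension $n-2$. By Lemma 3.2.2, we can perturb the discs near their boundaries, inside $\mathcal L_c$, so that the first boundary misses $W^+$ and the second misses $W^-$.

Extend the first disc by the forward flow of $Z$ until its boundary lies in $\{\sigma<b\}$. Extend the second by the backward flow until its boundary reaches $\{\sigma=a'\}$. We obtain compact singular discs
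$$\Delta\subset\mathcal L_c\cap\{\sigma\le a\},\qquad\Delta^*\subset\mathcal L_c\cap\{\sigma\ge a\}.$$
They meet only at $q$, and transversally. The boundary of $\Delta^*$ lies outside $B'$.

Suppose that $\partial\Delta$ bounds a chain $\Gamma$ in $\mathcal L_c(r)$. Since $r<a$, the chain $\Gamma$ misses $\Delta^*$. Then $\Delta-\Gamma$ is a cycle of $\mathcal L_c\cap\{\rho<a+u_0+1\}$ whose intersection number with $\Delta^*$ is $\pm1$, so its homology class is non-zero. By Theorem 2.2.1 it remains non-zero in $H_{n-1}(\widetilde X)$. This is impossible, because $\widetilde X$ is contractible.

The sphere $\partial\Delta$ is therefore not null-homotopic in the covering $\mathcal L_c(r)$ of $L$, and its projection is not null-homotopic in $L$. On the other hand it lies in $\widetilde U_b$, which is contractible. ∎

## 4. Construction of an adapted gauge

We prove Theorem 3.2.1. We first study the restriction of $d\sigma$ to $\ker\theta$ along $K$, treating the corners and the sets $D_j^\circ$ separately.

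### 4.1. The corners

Let $p$ lie on a compact component $D_j$ and on another component $D_k$. For $a\in\mathbb C$, the vector
$$a\,x_j\partial_{x_j}-a(\Lambda_j/\Lambda_k)\,x_k\partial_{x_k}$$
belongs to $\ker\theta$ at $p$. By (2), for any gauge $\sigma$, the form $d\sigma$ takes on it the value
$$\operatorname{Re}\big((m_j-m_k\Lambda_j/\Lambda_k)\,a\big).$$
The coefficient of $a$ is non-zero, since $m_j>0$, $m_k\ge0$ and $\Lambda_j/\Lambda_k\notin\mathbb R$. Thus $d\sigma|_{\ker\theta}$ never vanishes at a corner.

### 4.2. The smooth parts of the divisor

Fix $j\le s$, and let $N_k$ denote the order of $f\circ\pi$ along $D_k$. Put
$$\eta=\frac1{N_j}\frac{df}f-\frac\theta{\Lambda_j},\qquad v=\rho-\frac{m_j}{N_j}\log|f| .$$
Neither has a singularity along $D_j^\circ$, and we restrict both to $D_j$. The form $\eta$ is closed and logarithmic. Its residue along $D_j\cap D_k$ is the non-real number
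$$\alpha_k=N_k/N_j-\Lambda_k/\Lambda_j .$$
Near the boundary of $D_j^\circ$, the function $v$ is a real linear combination of the $\log|x_k|$ plus a smooth function.

Along $D_j^\circ$, the bundle $\ker\theta$ is identified with the tangent bundle of $D_j^\circ$. For $\sigma=\rho+u$ we get
$$d\sigma|_{\ker\theta}=m_j\operatorname{Re}\eta+dw,\qquad w=v+u .\tag{5}$$
We shall choose $w$ equal to $v$ outside a compact subset of $D_j^\circ$.

**Step 1: the zeros of $\eta$.** As a section of $\Omega^1_{D_j}(\log)$, the form $\eta$ does not vanish on the boundary, because its residues are non-zero. Its zero set is therefore a compact analytic subset of $D_j^\circ$.

The variety $D_j$ is projective. If this zero set were infinite, it would contain a compact curve $\Gamma\subset D_j^\circ$. The divisor of $f\circ\pi$ is principal, so $D_j\cdot\Gamma=0$. Every divisor supported on $D$ would then have degree zero on $\Gamma$. This contradicts the existence of a $\pi$-ample exceptional divisor.

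So $\eta$ has finitely many zeros. By the logarithmic Gauss–Bonnet formula (see [Sil]), their number counted with multiplicities is
$$c_{n-1}\big(\Omega^1_{D_j}(\log)\big)=(-1)^{n-1}\mathrm{Eu}(D_j^\circ)=|\mathrm{Eu}(D_j^\circ)| .$$

**Step 2: cutting off $v$.** Let $\delta=-\sum_{k\ne j}\log\|s_k\|$, where $s_k$ is the canonical section of $\mathcal O(D_k)$, measured in a smooth metric. This function is proper and bounded below on $D_j^\circ$. Take a smooth function $\beta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
$$w=\beta(\delta-R)\,v .$$

Cover the boundary of $D_j^\circ$ by finitely many charts. At a point where $\delta$ is large, some boundary coordinate satisfies $|x_k|=O(e^{-\delta/n})$, and $v=O(\delta)$. On the rotation field $ix_k\partial_{x_k}$ we have
$$\operatorname{Re}\eta=-\operatorname{Im}\alpha_k+O(|x_k|),\qquad dv=O(|x_k|),\qquad d\delta=O(|x_k|).\tag{6}$$
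Hence $dw=O(\delta e^{-\delta/n})$ on this field, uniformly in $R$. For $R$ large, the form (5) has no zero in $\{\delta\ge R\}$, and all the zeros of $\eta$ lie in $\{\delta<R\}$. On the latter set the form (5) equals $m_j\operatorname{Re}\eta$.

**Step 3: making the zeros non-degenerate.** Near a zero of $\eta$, write $\eta=dg$. Add to $w$ the product of $m_j\operatorname{Re}l$ by a cut-off function, where $l$ is a small generic complex linear form. The zero splits into non-degenerate critical points of $m_j\operatorname{Re}(g+l)$, as many as its multiplicity, and no other zero appears. A non-degenerate critical point of the real part of a holomorphic function of $n-1$ variables has index $n-1$.

**Step 4: conclusion.** For each $j\le s$, the function $w-v$ has compact support in $D_j^\circ$. Extend these functions to a smooth function $u$ on $Y$ vanishing near the non-compact components, and put $\sigma=\rho+u$. By §4.1 and the previous steps, $d\sigma|_{\ker\theta}$ has exactly $\mu$ zeros on $K$.

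Near one of them, choose coordinates with $\theta=\Lambda_j\,dx/x$. Then $\sigma=m_j\log|x|+\phi(x,y)$, with $\phi$ smooth, and $\phi(0,\cdot)$ has a non-degenerate critical point of index $n-1$. The implicit function theorem gives the graph $y(x)$, and the index is constant along it. By compactness of $K$, there are no other zeros near $K$. ∎

## 5. Homogeneous foliations in dimension three

### 5.1. Statement of the criterion

Let $G$ be a finitely presented group and $\kappa:G\to\mathbb R$ a non-zero homomorphism. Choose a finite complex with fundamental group $G$, and a continuous function $h$ on its universal covering such that $h(gp)=h(p)-\kappa(g)$. One writes $\kappa\in\Sigma^2(G)$ if there is $\ell\ge0$ such that, for every $t$:

- any two points of $\{h<t-\ell\}$ are joined by a path in $\{h<t\}$;
- every loop in $\{h<t-\ell\}$ is null-homotopic in $\{h<t\}$.

This condition does not depend on the choices, and it holds for every $\kappa\neq0$ when $G$ is abelian [Re], [BR].

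Let $\theta=\sum\lambda_i\,df_i/f_i$ on $\mathbb C^3$, with the $f_i$ homogeneous and $\sum\lambda_i\deg f_i=1$. Let $M\subset\mathbb P^2$ be the complement of the curve $\{f=0\}$. Take for $\pi$ the blow-up of the origin followed by the cone over an embedded resolution of this curve, and assume (b). Then $K=D_1$ and $D_1^\circ=M$. An orbit of the circle action has period $2\pi i$, so $\kappa=\operatorname{Re}\circ\,\mathrm{per}$ is a homomorphism on $\pi_1(M)$. It is non-zero by (b).

**Theorem 5.1.1.** *If $\kappa\in\Sigma^2(\pi_1(M))$, then $\mathcal F$ is incompressible in a fundamental system of neighbourhoods of $0$. Otherwise it is incompressible in no bounded neighbourhood of $0$.*

In Example 1 with $n=3$, the group $\pi_1(M)$ is abelian [De], so the leaves are incompressible. For instance, four planes in general position give $\mu=1$ and incompressible leaves, whereas the five planes of (1) give $\mu=1$ and compressible leaves.

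### 5.2. Proof of the criterion

In Step 4 of §4.2, extend $u$ as a homogeneous function of degree zero. The sets $U_r$ are then defined for all real $r$ and are homothetic. We work with $X=\mathbb C^3\setminus S$.

The projection $\widetilde X\to\widetilde M$ is a principal $\mathbb C$-bundle, and $\Phi$ maps each of its fibres bijectively onto $\mathbb C$. So each $\mathcal L_c$ projects diffeomorphically onto $\widetilde M$. The function $h=\sigma-\operatorname{Re}\Phi$ descends to $\widetilde M$ and satisfies
$$h(gp)=h(p)-\kappa(g),\qquad dh=\operatorname{Re}\eta+dw,\qquad\mathcal L_c(r)\simeq\{h<r-\operatorname{Re}c\}.\tag{7}$$
By Step 1 of §3.3, all these sublevel sets are connected.

Near the boundary of $M$, choose $x_k$ as in (6). On the radial field $x_k\partial_{x_k}$ we have $d\delta=-1+O(|x_k|)$, and $dh$ is bounded. Together with (6), this shows that $d\delta$ and $dh$ are independent on $\{\delta\ge R'\}$, for $R'$ large. On that set there is thus a vector field along which $d\delta=-1$ and $dh=0$. Its flow retracts $M$ onto the compact manifold $M_0=\{\delta\le R'\}$, and the lifted retraction preserves $h$. The sublevel sets in (7) can therefore be used to test whether $\kappa\in\Sigma^2(\pi_1(M))$.

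Suppose that $\kappa\in\Sigma^2(\pi_1(M))$. By Lemma 3.2.2, a loop in $\mathcal L_c(r)$ can be perturbed to miss $W^+$. The flow of $Z$ then pushes it into $\mathcal L_c(r-\ell)$, so it is null-homotopic in $\mathcal L_c(r)$. By (4), $\mathcal F$ is incompressible in $U_r$.

Conversely, suppose that $\mathcal F$ is incompressible in a bounded neighbourhood $V$, and choose $b<r$ with $U_b\subset V\subset U_r$. A loop in $\mathcal L_c(b)$ projects to a loop that is null-homotopic in $U_b\setminus S$, hence in $V\setminus S$, hence in its leaf in $V$. Lifting this homotopy shows that the loop is null-homotopic in $\mathcal L_c(r)$. This holds for every $c$. By (7), $\kappa\in\Sigma^2(\pi_1(M))$, with $\ell=r-b$. ∎
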